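# Laplacian cut-off functions: the sharp Kato constant and the exact curvature growth condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Güneysu proved that complete manifolds with nonnegative Ricci curvature admit Laplacian cut-off functions. We replace his hypothesis by an intrinsic criterion that has two optimal consequences. First, cut-offs exist if the Kato constant of the negative part of the Ricci curvature is less than $(m-1)/(m-2)$, and they can fail to exist at this value. Second, we determine exactly which continuous functions $K\ge0$, monotone or not, have the property that $\mathrm{Ric}\ge -K(r)$ forces cut-offs to exist. The same condition on $K$ is necessary and sufficient to force $L^1$-positivity preservation, and to force the density of $C_c^\infty$ in $W^{2,p}$ for $1\le p\le2$.

## 1. Introduction

Throughout, $(M,g)$ is a complete, connected, noncompact Riemannian manifold without boundary, of dimension $m\ge2$. We write $\Delta=\operatorname{div}\nabla$, and $r=d(o,\cdot)$ for a base point $o$. Let $V$ be the smallest nonnegative function with $\mathrm{Ric}\ge -Vg$; it is locally Lipschitz. With $P_t=e^{t\Delta}$ the minimal heat semigroup, put
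$$\mathsf k_T(V)=\sup_{x\in M}\int_0^TP_tV(x)\,dt,\qquad q_m=\frac{m-2}{m-1},\qquad \gamma_m=\frac1{q_m}\in(1,\infty].$$

A sequence $\chi_n\in C_c^\infty(M,[0,1])$ is a sequence of *Laplacian cut-off functions* if it is eventually $1$ on each compact set and $\|\nabla\chi_n\|_\infty+\|\Delta\chi_n\|_\infty\to0$. The manifold is *$L^1$-positivity preserving* if every $h\in L^1$ with $(1-\Delta)h\ge0$ in distributions is nonnegative.

### Previous results

Güneysu [G] obtained Laplacian cut-offs for $\mathrm{Ric}\ge0$ by rescaling those of Cheeger and Colding [CC]. The strongest later results I know are the following.

* **Pointwise bounds.** Bianchi and Setti [BS] treated negative Ricci curvature of power growth. Impera, Rimoldi and Veronelli [IRV] treated $\mathrm{Ric}\ge-\lambda(r)^2$ for sufficiently regular increasing $\lambda$, such as $Cr\log r$. He [He, §2] constructed distance-like functions under $\mathrm{Ric}\ge-K(r)$ for every nondecreasing $K$. These give cut-offs under Hsu's condition [Hs] for stochastic completeness, $\int^\infty(1+K)^{-1/2}=\infty$.
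* **Kato bounds.** Carron, Mondello and Tewodrose [CMT] constructed cut-offs on balls when $\mathsf k_T(V)<\frac1{3(m-2)}$. Their underlying time-change theorem holds for $\mathsf k_T(V)<\frac1{m-2}$.
* **Positivity.** $L^1$-positivity preservation holds if $\mathrm{Ric}\ge-Cr^2$ outside a compact set [MV]. It can fail with curvature of order $-r^{2+\varepsilon}$ [BM].
* **Density.** Honda, Mari, Rimoldi and Veronelli [HMRV] proved that $C_c^\infty$ is dense in $W^{2,p}$, $1\le p\le2$, under the Ricci bounds of [IRV]. They asked whether that rate is sharp. Veronelli's counterexample [V] concerns $p\ge2$ and has curvature of order $-r^4$.

### New results

**Theorem A.**

(a) *If $\mathsf k_T(V)<\gamma_m$ for some $T>0$, then $M$ admits Laplacian cut-off functions.*

(b) *For every $m\ge3$ there is a complete $m$-manifold with $\lim_{T\to0}\mathsf k_T(V)=\gamma_m$ that admits none.*

For $m\ge3$ this enlarges the range of the method of [CMT] by the factor $m-1$, and no further improvement is possible.

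For a continuous $K:[0,\infty)\to[0,\infty)$ and $t\ge1$, define
$$\delta_K(t)=\max\Big\{\delta\in(0,1]:\ \delta\int_{t-\delta}^{t+\delta}K\le1\Big\}.$$
This is a version of Otelbaev's function from Sturm–Liouville theory. It is $1$-Lipschitz.

**Theorem B.** *Fix $m\ge2$, $p\in[1,2]$ and a continuous $K\ge0$. Let $\mathcal M_K$ be the class of complete pointed $m$-manifolds with $\mathrm{Ric}\ge-K(r)$ outside a compact set. The following are equivalent.*

(i) $\int_1^\infty\delta_K(t)\,dt=\infty$.

(ii) *Every $M\in\mathcal M_K$ admits Laplacian cut-off functions.*

(iii) *Every $M\in\mathcal M_K$ is $L^1$-positivity preserving.*

(iv) *$C_c^\infty(M)$ is dense in $W^{2,p}(M)$ for every $M\in\mathcal M_K$.*

*If (i) fails, the counterexamples can be taken to be metrics on $\mathbb R^m$ with $\mathrm{Sec}\ge-K(r)/(m-1)$ outside a compact set. The counterexample to (iv) works for all $p\in[1,\infty)$.*

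For nondecreasing $K$ we have
$$\min\{1,(2K(t+1))^{-1/2}\}\le\delta_K(t)\le\min\{1,K(t)^{-1/2}\},$$
so (i) becomes Hsu's condition. Thus density can fail for every $p\ge1$ under $\mathrm{Sec}\ge-r^2(\log r)^{2+\varepsilon}$. This answers the sharpness question of [HMRV] for second order spaces. The range $p\le 2$ in (iv) cannot be enlarged, by the examples in [HMRV].

In general, (i) allows $K$ to have arbitrarily tall spikes. For example, it holds whenever $\liminf_{R\to\infty}R^{-3}\int_0^RK<\infty$. Indeed, along a sequence $R\to\infty$, the Hardy–Littlewood maximal inequality then gives $\delta_K\ge c/R$ on half of $[R/4,R/2]$.

The positive parts of both theorems come from one criterion. Fix $q\in(q_m,1]$ and $\Lambda\ge1$. Call a ball $B=B(x,R)$ *gauged* if there is $\varphi\in C^2(B)$ with
$$1\le\varphi\le\Lambda,\qquad \Delta\varphi+qV\varphi\le\Lambda R^{-2}\varphi.\tag{1.1}$$
This condition is scale invariant and passes to smaller balls contained in $B$. Small balls are gauged with $\varphi=1$. Hence
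$$s(x)=\sup\{R\in(0,1]:B(x,R)\text{ is gauged}\}$$
is positive and $1$-Lipschitz.

**Theorem C.** *There is $C_0=C_0(m,q,\Lambda)$ such that every gauged ball $B(x,R)$ carries a function $\chi\in C_c^\infty(B(x,R),[0,1])$ with*
$$\chi=1\text{ on }B(x,R/2),\qquad R|\nabla\chi|+R^2|\Delta\chi|\le C_0.$$

If $\mathrm{Ric}\ge0$, or more generally if $\mathsf k_\infty(V)<\gamma_m$, then all balls are gauged (Lemma 4.1). So Güneysu's rates $O(1/R)$ and $O(1/R^2)$ persist under this weaker hypothesis.

**Theorem D.** *Suppose the metric $s^2g$ is complete, that is, $\int_c s=\infty$ along every divergent curve $c$. Then there is a smooth exhaustion function $u$ with $|\nabla u|\le Cs$ and $|\Delta u|\le C$. Moreover, $M$ admits Laplacian cut-off functions, $M$ is $L^1$-positivity preserving, and $C_c^\infty(M)$ is dense in $W^{2,p}(M)$ for $1\le p\le2$.*

The main new tool is the quasilinear flow (2.3), which produces cut-offs without Laplacian comparison, volume doubling or heat kernel bounds. Its exponent $2/(m-1)$ causes the same cancellation as the unequal weights in the $\mu$-bubbles of Antonelli and Xu [AX], whose spectral comparison theorems also have threshold $\gamma_m$. The use of bounded gauge functions follows [CMT].

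Besides standard elliptic and parabolic theory, we use three known facts.

* **(F1)** A Lipschitz function on $M$ can be approximated, within any positive continuous error, by a smooth function whose Lipschitz constant is larger by an arbitrarily small amount [AFLR].
* **(F2)** If $h\in L^1_{\rm loc}$ and $\Delta h\ge h$ in distributions, then $\Delta h_+\ge h_+$ [PV, Proposition 4.1].
* **(F3)** $C^\infty\cap W^{2,p}$ is dense in $W^{2,p}$ for $1\le p<\infty$ [GGP].

## 2. Proof of Theorem C

Let $H$ be a symmetric $m\times m$ matrix with trace $F$, let $\nu$ be a unit vector, and put $h=\langle H\nu,\nu\rangle$. For every real $q'$,
$$|H|^2+(q'-2)|H\nu|^2+\frac{2Fh}{m-1}\ \ge\ (q'-q_m)|H\nu|^2+\frac{F^2}{m-1}.\tag{2.1}$$
To see this, write $|H\nu|^2=h^2+b^2$. Then $|H|^2\ge h^2+2b^2+(F-h)^2/(m-1)$, so the left side exceeds the right side by at least $q_mb^2$.

By scaling, assume $R=1$, and write $B_\rho=B(x,\rho)$. In this section, $c,C,\lambda$ denote positive constants depending only on $m,q,\Lambda$.

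**Step 1: the flow.** By doubling a large smooth compact domain, regard $B_1$ as an open subset of a closed manifold $N$ whose metric agrees with $g$ on $B_1$. Now $V$ refers to $N$. Modify $\varphi$ outside $B_{0.9}$ so that it extends to a $C^2$ function $N\to[1,\Lambda]$.

Choose smooth $f,a_0:N\to[0,1]$ with gradients bounded by $20$, such that

* $f=1$ on $B_{0.5}$ and $\operatorname{supp}f\subset B_{0.6}$;
* $a_0=1$ on $B_{0.7}$ and $\operatorname{supp}a_0\subset B_{0.8}$.

Put $a=\varepsilon+(1-\varepsilon)a_0$. For $\varepsilon>0$ small enough,
$$a^2(\Delta\varphi+qV\varphi)\le\Lambda\varphi\quad\text{on all of }N.\tag{2.2}$$
On $B_{0.9}$ this follows from (1.1) and $a\le1$. Elsewhere it holds because $a=\varepsilon$.

Consider the problem
$$\partial_tu=D\,\Delta u,\quad u(0)=f,\qquad\text{where } D=a^2W^{-2/(m-1)},\quad W=\sqrt{1+|\nabla u|^2}.\tag{2.3}$$
It has a smooth solution for a short time, and $0<D\le a^2\le1$. Put $\Box=\partial_t-D\Delta$ and $z=\partial_tu$. Differentiating (2.3) in $t$ gives
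$$\Box z=z\langle X,\nabla z\rangle,\qquad X=-\frac{2\nabla u}{(m-1)W^2},\qquad |X|\le1.\tag{2.4}$$

**Step 2: the gradient bound.** Write $H=\nabla^2u$, $F=\Delta u$ and $\theta=|\nabla u|^2/W^2\in[0,1)$. Let $\nu$ be a unit vector with $\nabla u=|\nabla u|\nu$, and $h=H(\nu,\nu)$. By (2.3) and Bochner's formula,
$$\partial_tW^q=qW^{q-2}D\Big[\langle\nabla F,\nabla u\rangle+\frac{2F}a\langle\nabla a,\nabla u\rangle-\frac{2\theta Fh}{m-1}\Big],$$
$$\Delta W^q=qW^{q-2}\Big[\langle\nabla F,\nabla u\rangle+|H|^2+\mathrm{Ric}(\nabla u,\nabla u)+(q-2)\theta|H\nu|^2\Big].$$
Therefore
$$\Box W^q=-qW^{q-2}D\Big[\mathcal B+\mathrm{Ric}(\nabla u,\nabla u)-\frac{2F}a\langle\nabla a,\nabla u\rangle\Big],$$
where
$$\mathcal B=|H|^2+\theta\Big((q-2)|H\nu|^2+\frac{2Fh}{m-1}\Big).$$
The expression $\mathcal B$ is affine in $\theta$. It is at least $F^2/m$ at $\theta=0$, and by (2.1) also at $\theta=1$. Hence $\mathcal B\ge F^2/m$. Moreover,
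$$\frac{2|F|}{a}|\nabla a||\nabla u|\le\frac{F^2}{2m}+C_1\frac{W^2}{a^2},\qquad C_1=800m.$$
Using $D\le a^2$ and $q\le1$, we obtain
$$\Box W^q\le(C_1+qDV)W^q-\frac q{2m}W^{q-2}\frac{z^2}D.$$

By (2.2) and $D\le a^2$, the function $\Phi=21e^{(C_1+\Lambda)t}\varphi$ satisfies $\Box\Phi\ge(C_1+qDV)\Phi$. So $Y=\Phi-W^q$ satisfies
$$\Box Y\ge(C_1+qDV)Y+\frac q{2m}W^{q-2}\frac{z^2}D,\qquad Y(0)\ge21-\sqrt{401}>0.$$
The maximum principle gives $Y\ge0$. Consequently, for $t\le1$ and as long as the solution exists,
$$W\le C,\qquad 0\le Y\le C,\qquad \Box Y\ge\frac{z^2}{\lambda D}.\tag{2.5}$$
These constants do not depend on $N$ or $\varepsilon$.

The solution exists on all of $[0,1]$. Indeed, (2.4) and the maximum principle give $|z|\le\max|z(0)|$, while (2.5) gives $D\ge c\varepsilon^2$. Thus $\partial_tu$ and $\Delta u$ remain bounded. Elliptic estimates bound $u(t)$ in $C^{1,\alpha}(N)$, and by interpolation $\nabla u$ is Hölder continuous in space and time. Parabolic Schauder estimates then allow continuation.

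**Step 3: the bound on $\partial_tu$.** Put $\Psi=\frac12e^{-\lambda Y}$, so that $c\le\Psi\le\frac12$. By (2.5) and (2.4), wherever $z\neq0$,
$$\Box\Psi\le-\Psi\Big(\frac{z^2}D+\lambda^2D|\nabla Y|^2\Big),\qquad \Box\log|z|=\langle X,\nabla z\rangle+D\big|\nabla\log|z|\big|^2.$$
Consider a point where $G=\sqrt t\,|z|e^\Psi$ attains a positive maximum on $N\times[0,1]$. There $\nabla\log|z|=\lambda\Psi\nabla Y$, and
$$0\le\Box\log G\le\frac1{2t}+\Psi\Big[\lambda|z||\nabla Y|-\frac{z^2}D-(1-\Psi)\lambda^2D|\nabla Y|^2\Big]\le\frac1{2t}-\frac{\Psi z^2}{2D}.$$
The last step uses $1-\Psi\ge\frac12$ and Young's inequality. So $tz^2\le C$ at this point, and hence $G\le C$ everywhere. Thus
$$|\partial_tu|\le Ct^{-1/2},\qquad |u(t)-f|\le C\sqrt t.$$

**Step 4: the cut-off.** Choose $t_0=t_0(m,q,\Lambda)\in(0,1]$ with $|u(t_0)-f|\le\frac14$. Let $\eta:\mathbb R\to[0,1]$ be smooth, with $\eta=0$ on $(-\infty,\frac13]$ and $\eta=1$ on $[\frac23,\infty)$. Then $\chi=\eta(u(t_0))$ equals $1$ on $B_{1/2}$ and is supported in $B_{0.6}$. On that ball $a=1$, so $|\Delta u(t_0)|=W^{2/(m-1)}|z|\le C$. Since also $|\nabla u|\le C$, the theorem follows. ∎

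## 3. Proof of Theorem D

We have no volume doubling with which to control a partition of unity. Instead we use the local cut-offs as barriers for a global equation.

By (F1), choose a smooth $\sigma$ with $s/4\le\sigma\le s/2$ and $|\nabla\sigma|\le\frac12$. Each ball $B_x=B(x,\sigma(x))$ is gauged, and $\frac12\sigma(x)\le\sigma\le\frac32\sigma(x)$ on it. Put $\kappa=9(C_0+1)$.

**Lemma 3.1.** *Let $b\in C^\infty(M)$ and $A>0$. Suppose that for each $x$ there is $Y\in C^2(B_x)$ with $|Y|\le A\sigma(x)^2$ and $b+\Delta Y\le A$. Let $\Omega$ be a smooth relatively compact domain, and let $w$ solve*
$$\Delta w=\kappa\sigma^{-2}w-b\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega.\tag{3.1}$$
*Then $w\le4A\sigma^2$.*

*Proof.* Suppose $\mu=\max w/\sigma^2>4A$, attained at $x\in\Omega$. Let $R=\sigma(x)$, and let $\chi$ be the cut-off on $B_x$ from Theorem C. Consider $Z=w-Y+2\mu R^2\chi$ on the compact set $\overline\Omega\cap\operatorname{supp}\chi$.

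We have $Z(x)\ge(3\mu-A)R^2$. At points of $\partial\Omega$, and at points where $\chi=0$,
$$Z\le(\tfrac94\mu+A)R^2<(3\mu-A)R^2.$$
So $Z$ attains its maximum at an interior point $y$, and there $w(y)\ge(\mu-2A)R^2\ge\mu R^2/2$. Then
$$0\ge\Delta Z(y)\ge\tfrac29\kappa\mu-A-2\mu C_0=2\mu-A>0,$$
a contradiction. ∎

**Lemma 3.2.** *Let $B(x,1)$ be gauged, and let $v$ be a smooth function on it with $|v|\le A$, $|\Delta v|\le A$ and $|\nabla\Delta v|\le A(1+|\nabla v|)$. Then $|\nabla v|(x)\le C(m,q,\Lambda,A)$.*

*Proof.* Let $q'=(q+q_m)/2$. Where $|\nabla v|>1$, put $L=\log|\nabla v|$, $H=\nabla^2v$ and $\nu=\nabla v/|\nabla v|$. Bochner's formula gives
$$\Delta L+q'|\nabla L|^2\ge\frac{|H|^2+(q'-2)|H\nu|^2}{|\nabla v|^2}-V-2A\ge-V-C.$$
Here we used (2.1), by which the numerator is at least $(q'-q_m)|H\nu|^2-2A|H\nu|\ge-C$. On the other hand, $\psi=q^{-1}\log\varphi$ satisfies $\Delta\psi+q|\nabla\psi|^2\le-V+\Lambda/q$.

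Let $\chi$ be as in Theorem C and let $\varepsilon\in(0,1]$. It suffices to bound $G=\chi|\nabla v|e^{\varepsilon v^2-\psi}$ at a maximum point. We may assume that $\chi>0$ and $|\nabla v|>1$ there. At that point $\nabla L=\nabla\psi-\nabla\log\chi-2\varepsilon v\nabla v$. Since $q'<q$,
$$q'|\nabla L|^2\le q|\nabla\psi|^2+C\chi^{-2}+C\varepsilon^2|\nabla v|^2.$$
Combining these inequalities,
$$0\ge\Delta\log G\ge(2\varepsilon-C\varepsilon^2)|\nabla v|^2-C\chi^{-2},$$
with $C$ independent of $\varepsilon$. Fixing $\varepsilon$ small bounds $\chi|\nabla v|$, and hence $G$. ∎

**The exhaustion function.** The metric $\sigma^2g$ is complete. By (F1) there is a smooth proper $f\ge0$ with $|\nabla f|\le\sigma$. Lemma 3.1 applies to $b=\pm\Delta f$, with $Y=\pm(f(x)-f)$ and $A=\frac32$. So the solutions of (3.1) with $b=\Delta f$ satisfy $|w|\le6\sigma^2$.

Exhaust $M$ by domains $\Omega$ and pass to a subsequential limit $w$ by interior estimates. Then $u=f+w$ is a smooth exhaustion function with
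$$\Delta u=\kappa\sigma^{-2}(u-f),\qquad|u-f|\le6\sigma^2.$$
In particular $|\Delta u|\le6\kappa$. Differentiating the equation gives $|\nabla\Delta u|\le C(\sigma^{-2}|\nabla u|+\sigma^{-1})$.

Apply Lemma 3.2 on $B_x$, with the metric $\sigma(x)^{-2}g$, to $v=(u-f(x))/\sigma(x)^2$. We obtain
$$|\nabla u|\le C\sigma,\qquad|\Delta u|\le C,\qquad|\nabla\Delta u|\le C/\sigma.\tag{3.2}$$

**Cut-offs and positivity.** Let $\eta:\mathbb R\to[0,1]$ be smooth, with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. The functions $\chi_n=\eta(u/n)$ are Laplacian cut-offs, and
$$|\nabla\chi_n|+|\Delta\chi_n|\le C/n,\qquad|\nabla^2\chi_n|\le C(1+|\nabla^2u|)/n.\tag{3.3}$$

If $h\in L^1$ and $(1-\Delta)h\ge0$, then $\Delta h_-\ge h_-$ by (F2). Hence
$$\int\chi_nh_-\le\|\Delta\chi_n\|_\infty\|h\|_1\to0,\tag{3.4}$$
and so $h\ge0$. This argument works for any sequence of Laplacian cut-offs.

**Density.** As in [HMRV], we use Bochner's formula to control $E=|\nabla^2u|^2$ against the weight $|h|^p$. On $B_x$, with $R=\sigma(x)$, (3.2) and (1.1) give
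$$E\le\tfrac12\Delta|\nabla u|^2+C+C_2R^2V,\qquad qV\le\Lambda^2R^{-2}-\Delta\varphi.$$
So Lemma 3.1 applies to $b=E$, with $Y=C_2q^{-1}R^2\varphi-\frac12|\nabla u|^2$. The solutions of (3.1) are nonnegative because $E\ge0$. In the limit we get a smooth function $\Theta$ on $M$ with
$$0\le\Theta\le C\sigma^2\le C,\qquad E=\kappa\sigma^{-2}\Theta-\Delta\Theta\le C-\Delta\Theta.$$

Let $1\le p\le2$ and $h\in C_c^\infty(M)$. Put $F=(h^2+\varepsilon)^{p/2}-\varepsilon^{p/2}$, a nonnegative function in $C_c^\infty(M)$. By convexity, $\Delta F\ge-p(h^2+\varepsilon)^{(p-1)/2}|\Delta h|$. Thus
$$\int FE\le C\int F-\int\Theta\,\Delta F\le C\int F+C\int(h^2+\varepsilon)^{(p-1)/2}|\Delta h|.$$
Letting $\varepsilon\to0$ and using Young's inequality gives $\int|h|^pE\le C(\|h\|_p^p+\|\Delta h\|_p^p)$.

Now let $h\in C^\infty\cap W^{2,p}$. Apply this estimate to $\chi_nh$, whose Laplacian is bounded in $L^p$. Fatou's lemma gives $\int|h|^pE<\infty$. Since $|\nabla^2u|^p\le1+E$, we get $h|\nabla^2u|\in L^p$.

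By (3.3) and the product rule, $\chi_nh\to h$ in $W^{2,p}$. Together with (F3), this proves density. ∎

## 4. Constructing gauges

**Lemma 4.1.** *For each $\gamma<\gamma_m$ there are $q\in(q_m,1]$ and $\Lambda\ge1$, depending only on $m$ and $\gamma$, such that every ball $B=B(x,R)$ with $\mathsf k_{R^2}(1_BV)\le\gamma$ is gauged.*

*Proof.* Choose $\gamma'\in(\max\{1,\gamma\},\gamma_m)$, then $q\in(q_m,1/\gamma')$, and $b>0$ with $\gamma/(1-e^{-b})\le\gamma'$. Put $\beta=b/R^2$ and
$$\psi=\int_0^\infty e^{-\beta t}P_t(1_BV)\,dt.$$
Splitting the integral into intervals of length $R^2$ and using the semigroup property gives $0\le\psi\le\gamma'$. On $B$ we have $\Delta\psi=\beta\psi-V$ in distributions, so $\psi\in C^2(B)$.

Let $c=1/q-\gamma'>0$ and $\varphi=1+\psi/c$. Then $1\le\varphi\le1/(qc)$, and
$$\Delta\varphi+qV\varphi\le\frac{\beta\psi-V}{c}+\frac Vc\le\beta\varphi.$$
Take $\Lambda=\max\{b,1/(qc)\}$. ∎

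**Proof of Theorem A(a).** Lemma 4.1 gives $s\ge\min\{1,\sqrt T\}$, so Theorem D applies. ∎

**Lemma 4.2.** *Let $M\in\mathcal M_K$, $q=1$ and $\Lambda=2m$. Then $s\ge\delta_K(r)/4$ outside a compact set.*

*Proof.* Let $t=r(x)$ be large, and put $\delta=\delta_K(t)$, $R=\delta/4$ and $B=B(x,R)$.

Take a point of $B$ outside the cut locus of $o$. Along the minimizing geodesic from $o$, apply the index lemma to parallel normal fields multiplied by a function that vanishes up to time $r-\delta/2$ and then increases linearly to $1$. This gives
$$\Delta r\le\frac{2(m-1)}\delta+\int_{r-\delta/2}^rK\le\frac{2m}\delta.$$
As usual, the cut locus contributes a nonpositive measure, so the bound holds on $B$ in distributions.

For $|\tau-t|\le R$ define
$$\psi(\tau)=\int_{t-R}^\tau\int_y^{t+R}K(\xi)\,d\xi\,dy.$$
Then $\psi''=-K$, $0\le\psi'\le1/\delta$ and $0\le\psi\le\frac12$. So the Lipschitz function $\varphi_0=1+2\psi(r)$ takes values in $[1,2]$ and satisfies, weakly on $B$,
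$$\Delta\varphi_0+V\varphi_0\le4m/\delta^2\le\beta,\qquad\text{where }\beta=m/R^2.$$

It remains to regularize $\varphi_0$. On smooth domains $\Omega$ exhausting $B$, solve
$$(2\beta-\Delta)v=(\beta+V)\varphi_0,\qquad v|_{\partial\Omega}=\tfrac12.$$
The constant $\frac12$ is a subsolution and $\varphi_0$ is a weak supersolution. Hence $\frac12\le v\le\varphi_0$, and the equation then gives $\Delta v+Vv\le\beta v$. By Schauder estimates a subsequence converges in $C^2_{\rm loc}(B)$. Twice the limit satisfies (1.1). ∎

If (i) of Theorem B holds, Lemma 4.2 and $|\nabla r|\le1$ show that $s^2g$ is complete. Theorem D then gives (ii), (iii) and (iv). The converses are proved in Section 6.

## 5. Proof of Theorem A(b)

We attach tiny handles to $\mathbb R^m$ along a ray. A function with bounded gradient takes almost the same value at the two ends of each handle. A bound on its Laplacian will then force it to be almost constant along the whole ray. In this section, constants depend only on $m\ge3$.

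**The manifold.** For $j\ge10$ define
$$t_{10}=10,\quad t_{j+1}=t_j+\frac1j,\qquad a_j=t_je_1,\qquad b_j=\frac{a_j+a_{j+1}}2,\qquad\varepsilon_j=j^{-4}.$$
Let $\rho_j$ be a smooth even convex function with $\rho_j(\tau)=1+|\tau|$ for $|\tau|\ge1/j$. Then $\rho_j\ge1$ and $|\rho_j'|\le1$.

Remove from $\mathbb R^m$ the balls of radius $2\varepsilon_j$ about $a_j$ and $b_j$. Join the two boundary spheres by the neck $[-1,1]\times S^{m-1}$ with metric
$$\varepsilon_j^2\big(d\tau^2+\rho_j(\tau)^2g_{S^{m-1}}\big).$$
This gives a smooth Riemannian manifold $M$. The same formula, on a longer $\tau$-interval, describes the region $U_j$ consisting of the neck and the two adjacent annuli of outer radius $1/(10j)$. The sets $U_j$ are pairwise disjoint.

Every divergent curve crosses all but finitely many of the flat shells $\{t_j+0.7/j\le|x|\le t_j+0.8/j\}$. Their widths have infinite sum, so $M$ is complete.

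**The Kato constant.** Write $\rho=\rho_j$. On $U_j$, the Ricci eigenvalues are $\varepsilon_j^{-2}$ times
$$-(m-1)\frac{\rho''}\rho\qquad\text{and}\qquad-\frac{\rho''}\rho+(m-2)\frac{1-\rho'^2}{\rho^2}.$$
Thus $V=(m-1)\varepsilon_j^{-2}\rho''/\rho$. Also $\Delta\rho^{2-m}=-(m-2)\varepsilon_j^{-2}\rho^{1-m}\rho''$. Since $\rho\le1+1/j$ wherever $\rho''\ne0$,
$$V\le-\Gamma_j\,\Delta\rho^{2-m}\ \text{ on }U_j,\qquad\Gamma_j=\gamma_m(1+1/j)^{m-2}.$$

Cut off $\Gamma_j\rho^{2-m}$ between the Euclidean radii $1/(20j)$ and $1/(11j)$ in both annuli. The resulting error in the Laplacian is at most $Cj^2(j\varepsilon_j)^{m-2}\le C$. We obtain $\Psi_j\in C_c^\infty(U_j)$ with
$$0\le\Psi_j\le\Gamma_j,\qquad 1_{U_j}V\le-\Delta\Psi_j+C1_{U_j}.$$

For a finite sum $\Psi=\sum_{j=J}^{J'}\Psi_j$, disjointness of the supports gives
$$\int_0^TP_t(-\Delta\Psi)\,dt=\Psi-P_T\Psi\le\Gamma_J.$$
The function $V$ vanishes off the necks and is bounded on those with $j<J$. Letting $J'\to\infty$ gives $\mathsf k_T(V)\le\Gamma_J+C_JT$ for some $C_J<\infty$. Hence $\lim_{T\to0}\mathsf k_T(V)\le\gamma_m$.

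**Nonexistence of cut-offs.** Let $\chi\in C_c^\infty(M)$ satisfy $|\nabla\chi|\le\eta$ and $|\Delta\chi|\le\eta$. Let $c_j$ be its value at a fixed point of the $j$-th neck. On that neck, and on the adjacent annuli out to radius $4\varepsilon_j$, we have $|\chi-c_j|\le C\eta\varepsilon_j$.

Interpolating with a radial cut-off, we obtain $\tilde\chi\in C^\infty(\mathbb R^m)$ with the following properties:

* $\tilde\chi=c_j$ on the balls of radius $3\varepsilon_j$ about $a_j$ and $b_j$;
* $\tilde\chi=\chi$ outside all the balls of radius $4\varepsilon_j$ about these points;
* $|\nabla\tilde\chi|\le C\eta$ everywhere, and $|\Delta\tilde\chi|\le C\eta/\varepsilon_j$ on the two balls of radius $4\varepsilon_j$.

Fix $j$. Only finitely many of the balls of radius $4\varepsilon_i$ meet $B(a_j,2)$. Their indices satisfy $i\ge cj$, because $t_j-t_i\ge\log(j/i)$ for $i<j$. Let $\mathcal N$ be the Newtonian potential whose Laplacian equals $\Delta\tilde\chi$ on these balls and zero elsewhere. Then
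$$|\mathcal N|\le C\eta\sum_{i\ge cj}\varepsilon_i\le C\eta j^{-3}.$$

The function $w=\tilde\chi-c_j-\mathcal N$ satisfies $|w|+|\Delta w|\le C\eta$ on $B(a_j,2)$. Euclidean interior estimates give $\|w\|_{C^{1,1/2}(B(a_j,1))}\le C\eta$, so
$$|w(a_j)-2w(b_j)+w(a_{j+1})|\le C\eta j^{-3/2}.$$
Since $\tilde\chi(a_j)=\tilde\chi(b_j)=c_j$, it follows that $|c_{j+1}-c_j|\le C\eta j^{-3/2}$.

As $c_j=0$ for large $j$, summation gives $|c_{10}|\le C\eta$. A sequence of Laplacian cut-offs would have $c_{10}=1$ eventually and $\eta\to0$, so none exists. By part (a), the limit of $\mathsf k_T(V)$ is therefore exactly $\gamma_m$. ∎

## 6. The converses in Theorem B

Assume $\int_1^\infty\delta_K<\infty$. Since $\delta_K$ is Lipschitz, it tends to $0$. Thus for large $t$, with $\delta=\delta_K(t)$, we have $\int_{t-\delta}^{t+\delta}K=1/\delta$.

Choose a smooth $\tilde K$ with $0\le\tilde K\le K$ and $\int_0^\infty(K-\tilde K)\le\frac12$. Put $Q=\tilde K/(2(m-1))$. For large $t$,
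$$\int_{t-\delta}^{t+\delta}Q\ge\frac1{4m\delta}.\tag{6.1}$$

### 6.1. An ordinary differential equation

Let $h_+$ solve $h''=Qh$ with $h_+(0)=h_+'(0)=1$, and let $h_-=h_+\int_t^\infty h_+^{-2}$. Then $h_-$ is a positive solution and $h_+'h_--h_+h_-'=1$. Since $h_+'$ is nondecreasing,
$$h_-'\le\int_t^\infty h_+'h_+^{-2}-\frac1{h_+}=0.$$
Put $\rho=h_+h_-$ and $y_\pm=\pm h_\pm'/h_\pm\ge0$. Then $y_++y_-=1/\rho$ and $\rho'=\rho(y_+-y_-)$. Together with $\rho''=2Q\rho-2\rho y_+y_-$, this gives
$$|\rho'|\le1,\qquad\rho\rho''=2Q\rho^2-\tfrac12(1-\rho'^2).\tag{6.2}$$

We claim that $\rho(t)\le(13m+1)\delta_K(t)$ for large $t$. Comparisons of this kind between Green functions and Otelbaev's function are classical; here is a proof. If the claim fails at $t$, then $\rho\ge13m\delta$ on $[t-\delta,t+\delta]$, so $0\le y_+\le1/(13m\delta)$ there. Integrating $Q=y_+'+y_+^2$ gives $\int_{t-\delta}^{t+\delta}Q\le3/(13m\delta)$, contrary to (6.1). Hence
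$$\int_0^\infty\rho\,dt<\infty,\qquad\rho(t)\to0.\tag{6.3}$$

We also use the variable $\tau=\log(h_+/h_-)$. It tends to infinity with $t$, and
$$d\tau=dt/\rho,\qquad h_-=\sqrt\rho\,e^{-\tau/2}.$$

### 6.2. A family of metrics on $\mathbb R^m$

Since $K$ need not be monotone, the coordinate $t$ must be exactly the distance from a point. We arrange this by a Cheeger deformation.

Let $\omega>0$ be smooth with $\omega''\le2Q\omega$. Let $\Sigma=(0,\infty)\times S^1$ carry the metric $dt^2+\omega^2d\theta^2$. The circle acts on $\Sigma$, and on the unit sphere $S^{m-1}\subset\mathbb C\times\mathbb R^{m-2}$ by rotating the first factor. The quotient of $\Sigma\times S^{m-1}$ by the free diagonal action is $(0,\infty)\times S^{m-1}$, with a smooth metric $dt^2+g_t$. By O'Neill's formula,
$$\mathrm{Sec}\ge-2Q(t)\ge-K(t)/(m-1).$$

Write points of the sphere as $(ze^{i\theta},y)$ with $z\ge0$. Where $z>0$,
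$$g_t=g_++\ell^2d\theta^2,\qquad\ell^{-2}=\omega^{-2}+z^{-2},\qquad\partial_t\ell=(\ell/\omega)^3\omega'.\tag{6.4}$$
Here $g_+$ is the round metric on the hemisphere $\{(z,y):z>0,\ z^2+|y|^2=1\}$, which is a point if $m=2$. Note that $\ell\le\min\{\omega,z\}$.

Modify $g_t$ for $t<1$ so that it equals $t^2g_{S^{m-1}}$ near $t=0$. This gives a complete metric on $\mathbb R^m$ with $r=t$. Call the resulting manifold $M_\omega$. It belongs to $\mathcal M_K$.

### 6.3. Failure of (ii) and (iii)

Take $\omega=h_-$, which gives a cusp in the spirit of [BM]. For $t\ge a>1$ put $U_0(t)=\int_a^t\omega^{-1}$. Changing variables to $\tau$, and using $x^{3/2}y^{1/2}\le\frac34x^2+\frac14y^2$, we find
$$\int_a^\infty\omega U_0\,dt=\iint_{\tau(a)<\tau_1<\tau_2}\rho(\tau_2)^{3/2}\rho(\tau_1)^{1/2}e^{-(\tau_2-\tau_1)/2}\,d\tau_1d\tau_2\le2\int_{\tau(a)}^\infty\rho^2d\tau=2\int_a^\infty\rho\,dt.$$
By (6.3), we can choose $a$ so that this is at most $\frac12$.

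Define a continuous function $U$ by $U=0$ for $t\le a$ and
$$\omega U'=1+2\int_a^t\omega U_0\qquad\text{for }t>a.$$
Then $U_0\le U\le2U_0$ for $t\ge a$. Since $\ell\le\omega$, we have $U\in L^1(M_\omega)$.

Because $\omega'\le0$, (6.4) gives $\Delta t=\partial_t\ell/\ell\ge\omega'/\omega$. This extends to $z=0$ by continuity. Hence for $t>a$,
$$\Delta U\ge(\omega U')'/\omega=2U_0\ge U.$$
The corner at $t=a$ contributes a positive measure. Thus $(1-\Delta)(-U)\ge0$ in distributions, although $-U<0$ for $t>a$. So (iii) fails, and by (3.4) so does (ii).

### 6.4. Failure of (iv)

As in [V], the obstruction will be a constant function on an end of finite volume.

**The warping function.** Dots denote derivatives in $\tau$. Put $\lambda=\log\rho$. By (6.2), $\dot\lambda=\rho'\in[-1,1]$ and $\ddot\lambda=\rho\rho''\ge-\frac12$.

Fix a nonnegative $\beta_0\in C_c^\infty((\frac13,\frac23))$ with
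$$|\dot\beta_0|+\dot\beta_0^2+|\ddot\beta_0|\le\tfrac38,\qquad\max\beta_0=2\eta,\qquad0<\eta\le\tfrac1{10}.$$
For large integers $n$, let $J_n$ be the $t$-interval $\{n\le\tau\le n+1\}$. On each $J_n$ where the oscillation of $\lambda$ is less than $\eta$, set $\beta=\beta_0(\tau-n)$. Set $\beta=0$ everywhere else, and let $\omega=\rho e^\beta$.

On the support of $\beta$ we have $|\rho'|\le\frac12$. Otherwise, since $\ddot\lambda\ge-\frac12$, moving a $\tau$-distance $\frac13$ in the direction in which $\lambda$ increases would raise $\lambda$ by at least $\frac16-\frac1{36}>\eta$ within $J_n$. By (6.2), it follows that
$$\frac{\omega''}\omega=2Q+\rho^{-2}\Big[-\tfrac12(1-\rho'^2)+\rho'\dot\beta+\dot\beta^2+\ddot\beta\Big]\le2Q.$$
So $M_\omega$ is defined, and by (6.3) it has finite volume.

On each $J=J_n$, the oscillation of $\log\omega$ is at least $\eta$. Also $\omega$ is comparable to the length $|J|=\int_n^{n+1}\rho\,d\tau$, uniformly in $n$. Hence $\int_J|\omega'|\,dt\ge c|J|$. For every $v\in C^1(J)$ we deduce
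$$\int_J|v|\,dt\le|J|\Big(\min_J|v|+\int_J|v'|\,dt\Big)\le C\int_J\big(|\omega'||v|+\omega|v'|\big)\,dt.\tag{6.5}$$

**The constant $1$ cannot be approximated.** Let $t_*>1$ be the left endpoint of some $J_n$, chosen so that $\omega\le1$ on $[t_*,\infty)$. Let $F=F(t,y)$ be a smooth circle-invariant function on $\{t>1\}$ that vanishes for large $t$. With $e=\ell^{-1}\partial_\theta$,
$$\nabla^2F(\partial_t,\partial_t)=F_{tt},\qquad\ell\,\nabla^2F(e,e)=(\partial_t\ell)F_t+\langle\nabla_y\ell,\nabla_yF\rangle.$$
On $\{t\ge t_*,\ z>\frac12\}$ we have $\omega/\sqrt5\le\ell\le\omega$ and $|\nabla_y\ell|\le(\ell/z)^3\le2\ell$. By (6.4), on this set
$$|\omega'||F_t|+\omega|F_{tt}|\le C\ell\,\big(|\nabla F|+|\nabla^2F|\big).$$
Apply (6.5) to $v=F_t$, sum over the intervals, and integrate over $\{z>\frac12\}$. Since $F$ vanishes for large $t$, we obtain, for every $t_1\ge t_*$,
$$\int_{\{z>1/2\}}|F(t_1,\cdot)|\,d\mathrm{vol}_{g_+}\le C\int_{\{t>t_*\}}\big(|\nabla F|+|\nabla^2F|\big)\,d\mathrm{vol}.\tag{6.6}$$

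Let $1\le p<\infty$. The constant $1$ belongs to $W^{2,p}(M_\omega)$. Suppose that $F_i\in C_c^\infty(M_\omega)$ converge to it. Since the volume is finite, they also converge in $W^{2,1}$. Averaging over the isometric circle action on $\{t>1\}$ preserves this convergence there, so we may assume the $F_i$ are invariant.

The right side of (6.6) then tends to $0$. Hence $F_i\to0$ in $L^1(\{t_*<t<t_*+1,\ z>\frac12\})$, which contradicts $F_i\to1$. So (iv) fails, and Theorem B is proved. ∎
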